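\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand \la{\langle}
\newcommand \ra{\rangle}
\newcommand \E{\mathbb{E}}
\newcommand \pf{\noindent\emph{Proof.} }
\newcommand \eop{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Synchronization on noisy neuronal networks with two types of time-delayed coupling: A sharp transition at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the synchronization of noisy Terman-Wang and FitzHugh-Nagumo neurons under the delayed couplings $\{x_j(t-\tau)-x_i(t)\}$ (type I) and $\{x_j(t-\tau)-x_i(t-\tau)\}$ (type II). The results concern the full nonlinear stochastic equations and hold for every initial condition. Let $\kappa$ be the coupling strength times the largest Laplacian eigenvalue, and let $w$ be the long-time mean square synchronization error. For type I coupling on a connected non-bipartite network, $w$ is of order $1/\kappa$ at every delay, and the potentials are $\tau$-periodic to the same accuracy. For strong type II coupling, we prove a sharp transition at $\kappa\tau=\pi/2$. Below it, $w$ is of order $1/\kappa$, with an exact leading term. Above it, $w$ lies between constant multiples of $\kappa/\ln^3\kappa$ and $\kappa$, and the potential differences across links are anticorrelated at lag $\tau$. The noise intensity enters the lower bound only through a logarithm. When the largest and mean degrees are comparable, the bound at a fixed delay is also independent of network size and rewiring.
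\end{abstract}

\maketitle

\section{Introduction\label{Section1}}

The collective firing of neurons is shaped by noise, by the pattern of connections and by transmission delays. Noise can make the spikes of an excitable unit more regular \cite{PK}, and a few shortcuts can turn a regular lattice into a small world \cite{WS}. Delays produce a variety of in-phase and anti-phase states, which continue to be explored in excitable networks \cite{WHX,YSK,Boa}.

The way in which the delay enters the coupling also matters. Wu, Jiang and Hou \cite{WJH} simulated $200$ noisy Terman-Wang (TW) neurons \cite{TW} with the couplings $\{x_j(t-\tau)-x_i(t)\}$ (type I) and $\{x_j(t-\tau)-x_i(t-\tau)\}$ (type II). With type I they found a nearly synchronous and periodic state when $\tau$ was close to the intrinsic spike period. With type II they found no such state, but instead zigzag fronts, anti-phase clusters and chimeras. The contrast survived changes of the noise intensity and the rewiring probability. Their evidence was numerical, at one coupling strength.

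Three lines of theory bear on this contrast. The first treats linear nodes, for which type II coupling is stable exactly when $\kappa\tau<\pi/2$ \cite{OSM}. Here $\kappa$ is the coupling strength times the largest Laplacian eigenvalue. Hunt, Korniss and Szymanski \cite{HKS,HSK} obtained the synchronization error of such networks under noise, and also treated transmission delays. The second line treats nonlinear nodes locally and without noise. For long delays it gives the master stability function \cite{Flu}, the critical type II coupling for synchronous equilibria and periodic orbits \cite{Maia}, and normal forms near an equilibrium \cite{Kas}. The third line is global. Steur and Nijmeijer \cite{SN} proved synchronization of noise-free semipassive systems when the coupling is strong and its product with the delay is sufficiently small, and later work related such conditions to the topology \cite{SMHN,MNR}.

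These results leave the long-time behavior of the noisy nonlinear network undecided. Local stability does not exclude a distant attractor that noise can reach. Local instability does not tell how far a trajectory departs from synchrony, or for what fraction of the time. The global conditions are only sufficient. In this paper we determine the behavior at strong coupling. Type I coupling synchronizes the neurons at every delay. Type II coupling synchronizes them up to $\kappa\tau=\pi/2$, and beyond this value the error \emph{grows} as $\kappa^{1-o(1)}$. To our knowledge, the sharp global threshold and the growing lower bound are both new.

Several of our tools are borrowed. The type I estimate is a stochastic version of the usual passivity argument \cite{CS,SN}. Below the type II threshold we use Popov's multiplier \cite{Pop}. The main work lies above the threshold. There we combine the ideas of determining modes and volume elements \cite{FP,JT} and of adaptive partitions \cite{BS} with a counting argument in the spirit of data-rate theorems \cite{NE}.

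Section \ref{Section2} introduces the model and the measures of order. Section \ref{Section3} states and proves the results, and Sec.~\ref{Section4} discusses their mechanism and limits.

\section{Model Description\label{Section2}}

We consider $N\ge2$ neurons obeying
\begin{subequations}\label{model}
\begin{align}
dx_i&=[3x_i-x_i^3+\alpha-y_i+I(t)+G_i]\,dt+D\,dW_i,\\
\dot y_i&=\psi[g(x_i)-y_i].
\end{align}
\end{subequations}
The $W_i$ are independent Wiener processes, $0<D\le D_0$, and $\psi>0$. The stimulus $I$ is $C^1$ with $I$ and $\dot I$ bounded, and $g$ has Lipschitz constant $\ell$. The choice $g(x)=\gamma[1+\tanh(x/\beta)]$ gives the TW model of Ref.~\cite{WJH}, and an affine $g$ gives a FitzHugh-Nagumo model. The initial history is any continuous function. For $\epsilon,\tau>0$ the couplings are
\begin{align}
\text{type I:}\quad G_i&=\epsilon\sum_jA_{ij}[x_j(t-\tau)-x_i(t)],\\
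\text{type II:}\quad G_i&=\epsilon\sum_jA_{ij}[x_j(t-\tau)-x_i(t-\tau)].
\end{align}

Here $A$ is the adjacency matrix of a connected undirected network with degrees $k_i$. The Laplacian $L=\mathrm{diag}(k_i)-A$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$, with $k_{\max}\le\lambda_N\le2k_{\max}$. We set
\begin{equation}
\kappa=\epsilon\lambda_N
\end{equation}
and assume $\kappa\ge1$. The smallest eigenvalue $q$ of $Q=\mathrm{diag}(k_i)+A$ is positive exactly when the network is not bipartite, for instance when it contains a triangle. We write $x_\tau(t)=x(t-\tau)$ and take powers of vectors componentwise. Type II coupling is then $G=-\epsilon Lx_\tau$. The intrinsic current is
\[
F=-x^3+R,\qquad R_i=3x_i+\alpha-y_i+I .
\]

After $DW$ is subtracted from $x$, Eq.~(\ref{model}) is, on each delay interval, an ordinary differential equation with a locally Lipschitz right side of one-sided linear growth. Thus there is a unique global solution, which depends continuously on the noise path. For even $p$, let $H(t)=\E\sum_i(x_i^p+y_i^p)$. Because the terms $-x_i^{p+2}$ dominate, It\^o's formula and Young's inequality give $\dot H\le C'-\frac\psi2H(t)+\frac\psi4H(t-\tau)$ for $t\ge\tau$, with $C'$ independent of $t$. Hence all moments are bounded in time.

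Long-time averages are defined by
\[
\la X\ra=\lim_{n\to\infty}\frac1{T_n}\int_0^{T_n}\E X(t)\,dt ,
\]
along any sequence $T_n\to\infty$ for which the finitely many averages used below converge. Every sequence has such a subsequence, so our bounds hold for both upper and lower limits. By the moment bounds, averages are invariant under time shifts, and the It\^o drift of a polynomial in $x$, $y$ and $I$ has average zero. We put $\|X\|_p=\la N^{-1}\sum_i|X_i|^p\ra^{1/p}$ and $m_p=\|x\|_p^p$.

Let $(Px)_i=x_i-N^{-1}\sum_jx_j$ and $S(t)=N^{-1/2}|Px(t)|$. Spatial order is measured by
\begin{equation}
w=\la S^2\ra,\qquad \sigma=\frac{\la S\ra}{\sqrt{N-1}},
\end{equation}
where $\sigma$ is the standard deviation factor of Ref.~\cite{WJH}. Temporal order at lag $\tau$ is measured by
\begin{equation}
\Theta=\|x-x_\tau\|_2^2,\qquad \mathcal C=\frac{\la x\cdot Lx_\tau\ra}{N\lambda_N}.
\end{equation}
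Note that $x\cdot Lx_\tau$ is the sum over links of $(x_i-x_j)(t)\,(x_i-x_j)(t-\tau)$.

Finally, we fix $\nu,\eta\in(0,1]$. The letters $c,C$ denote positive constants that depend only on $\alpha,\psi,g,I,D_0,\nu,\eta$. In Theorems \ref{T1} and \ref{T2} they may also depend on $D$. They have no further dependence on $N$, $\epsilon$, $\tau$, the network or the initial data.

\section{Results\label{Section3}}

We begin with three balance relations, and then treat the two couplings in turn.

\begin{lemma}\label{L1}
For either coupling, $\|R\|_p\le C(1+\|x\|_p)$ for $p=2,8$, and
\begin{align}
\tfrac12m_4-C&\le N^{-1}\la x\cdot G\ra,\label{energy}\\
N^{-1}\la F\cdot(F+G)\ra&\le C(1+m_2).\label{potential}
\end{align}
For type II coupling, $m_{10}\le C\kappa^5$.
\end{lemma}

\pf The drift of $y_i^p$ has average zero, so H\"older's inequality gives $\|y\|_p\le\|g(x)\|_p$. This bounds $R$, and also gives $\|\dot y\|_2\le C(1+\|x\|_2)$. The drift of $|x|^2/2$ yields
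\[
N^{-1}\la x\cdot G\ra=m_4-N^{-1}\la x\cdot R\ra-D^2/2\ge m_4-C(1+m_4^{1/2}),
\]
which implies (\ref{energy}). The function $\sum_i[\frac32x_i^2-\frac14x_i^4+(\alpha-y_i+I)x_i]$ has $x$-gradient $F$ and drift
\[
F\cdot(F+G)+\sum_i\Big[\tfrac32D^2(1-x_i^2)+(\dot I-\dot y_i)x_i\Big].
\]
Averaging proves (\ref{potential}). The absolute row and column sums of $L$ are at most $2\lambda_N$, so type II coupling has $\|G\|_8\le2\kappa\|x\|_8$. The drift of $\sum_ix_i^8/8$ now gives
\[
m_{10}=N^{-1}\la x^7\cdot(R+G)\ra+\tfrac72D^2m_6\le C\kappa(1+m_{10}^{4/5}),
\]
and the last claim follows.\eop

For type I coupling, spatial and temporal order improve together, whatever the delay.

\begin{theorem}\label{T1}
Consider type I coupling with $\min(\lambda_2,q)\ge\nu\lambda_N$. For every $\tau>0$,
\begin{equation}
\frac c\kappa\le(N-1)\sigma^2\le w\le\frac C\kappa,\qquad \Theta\le\frac C\kappa .
\end{equation}
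\end{theorem}

\pf Let $\mathcal E=N^{-1}\la\sum_{ij}A_{ij}[x_j(t-\tau)-x_i(t)]^2\ra$. Shift invariance gives $N^{-1}\la x\cdot G\ra=-\epsilon\mathcal E/2$. By (\ref{energy}), $m_4\le C$ and $\epsilon\mathcal E\le C$. With $x_\pm=(x\pm x_\tau)/2$ we have
\[
\mathcal E=\frac2N\la x_+\cdot Lx_++x_-\cdot Qx_-\ra\ge2\nu\lambda_N\big(\|Px_+\|_2^2+\|x_-\|_2^2\big).
\]
Since $x=x_++x_-$, both upper bounds follow.

For the lower bound we use
\[
DP[W(t+h)-W(t)]=Px(t+h)-Px(t)-\int_t^{t+h}P(F+G)\,dt'.
\]
Each component on the left is Gaussian with variance at least $D^2h/2$. Also $\|F\|_1\le C$ and $\|G\|_2^2\le\epsilon^2k_{\max}\mathcal E\le C\kappa$. Taking the norm $\|\cdot\|_1$ gives $D\sqrt{h/\pi}\le2\la S\ra+Ch\sqrt\kappa$. Choosing $h$ to be a small multiple of $1/\kappa$ yields $\la S\ra\ge c\kappa^{-1/2}$. Finally, $\la S\ra^2\le w$.\eop

This order is compatible with long-lasting spiking. Suppose that all neurons start with the same history $\varphi$, an arbitrary $\tau$-periodic $C^1$ waveform, and the same $y_i(0)=y_0$. With $e_i=x_i-\varphi$, consider
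\[
V=\sum_i\Big[e_i^2+y_i^2+\epsilon k_i\int_{t-\tau}^te_i^2\,dt'\Big].
\]
The terms proportional to $\epsilon$ in its drift sum to $-\epsilon\sum_{ij}A_{ij}[e_j(t-\tau)-e_i(t)]^2$. The others are at most $C_\varphi N$, because $-e_i^4$ and $-y_i^2$ dominate; here $C_\varphi$ also depends on $\varphi$ and $y_0$. Since $k_i\ge q$, the mean square of $e_i$ over the neurons and over $[t-\tau,t]$ is at most a constant times $(1+t)/(\kappa\tau)$. At fixed $\tau$, the waveform is therefore retained for a number of periods proportional to $\kappa$.

We now turn to type II coupling. Here $N^{-1}\la x\cdot G\ra=-\kappa\,\mathcal C$ and $|\mathcal C|\le w\le m_4^{1/2}$, so (\ref{energy}) becomes
\begin{equation}
\tfrac12m_4-C\le-\kappa\,\mathcal C\le\kappa w\le\kappa\,m_4^{1/2}.\label{chain}
\end{equation}
For short delays, the error approaches the value found for linear nodes in Refs.~\cite{HKS,HSK}.

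\begin{theorem}\label{T2}
Consider type II coupling with $\lambda_2\ge\nu\lambda_N$ and $\kappa\tau\le\pi/2-\eta$. If $\kappa\ge C$, then
\begin{equation}
\Big|\frac w{w_0}-1\Big|\le C\kappa^{-1/4},\qquad
w_0=\frac{D^2}{2N}\sum_{j=2}^N\frac{1+\sin(\epsilon\lambda_j\tau)}{\epsilon\lambda_j\cos(\epsilon\lambda_j\tau)} .
\end{equation}
Moreover, $c/\kappa\le(N-1)\sigma^2\le w\le C/\kappa$.
\end{theorem}

\pf For $0<a\tau<\pi/2$, the solution of $dX=-aX_\tau dt+D\,dW$ with zero history is a centered Gaussian process whose variance tends to $D^2(1+\sin a\tau)/(2a\cos a\tau)$ \cite{KM}. Let $z$ solve $dz=-\epsilon Lz_\tau dt+DP\,dW$ with zero history. Diagonalizing $L$ gives
\[
\frac c\kappa\le\|z\|_2^2=w_0\le\frac C\kappa,\qquad \|z\|_4+\|\epsilon\tau Lz\|_4\le C\kappa^{-1/2}.
\]
The remainder $v=Px-z$ is differentiable, with $Pv=v$ and $\dot v+\epsilon Lv_\tau=PF$.

Put $\phi(\Omega)=\cos\Omega-\Omega\sin\Omega$. For $\Omega=\pi/2+t\ge0$,
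\[
\Omega^2+\tfrac\pi2\phi(\Omega)=t^2+\tfrac\pi2(t-\sin t)+\tfrac\pi2\Omega(1-\cos t)\ge0 .
\]
Indeed, every term is nonnegative if $t\ge0$, while $\frac\pi2|t-\sin t|\le\pi^2t^2/24$ if $-\pi/2\le t<0$. By evenness the inequality holds for all $\Omega$. For $0<b\le\pi/2-\eta$ it follows that $\Omega^2+b\phi\ge(2\eta/\pi)\Omega^2$. We use this for $|\Omega|\ge1/2$, and $\phi\ge5/8$ for $|\Omega|\le1/2$, to obtain $\Omega^2+b\phi\ge\eta b/\pi^2$. With $\Omega=\omega\tau$ and $b=\epsilon\lambda_j\tau$, this reads
\[
\mathrm{Re}\big[(1-i\omega\tau)(i\omega+\epsilon\lambda_je^{-i\omega\tau})\big]\ge\eta\epsilon\lambda_j/\pi^2 .
\]
Apply Parseval's identity to $v$ multiplied by a piecewise linear cutoff that equals one on $[1,T_n-1]$ and vanishes outside $[0,T_n]$. The boundary terms have bounded expectation and disappear on division by $T_n$. Hence
\[
c\kappa\|v\|_2^2\le N^{-1}\la(v+\tau\dot v)\cdot F\ra .
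\]

Since the cube is increasing, $Px\cdot x^3\ge0$. Also $F\cdot PF\le|F|^2$. Therefore
\[
(v+\tau\dot v)\cdot F\le Px\cdot R+F\cdot(\epsilon\tau Lz_\tau-z)+\tau F\cdot(F+G).
\]
Let $Y=1+\kappa w$. By (\ref{chain}), $m_4\le CY$, so $\|R\|_2\le CY^{1/4}$ and $\|F\|_{4/3}\le CY^{3/4}$. H\"older's inequality, (\ref{potential}) and $\tau\le\pi/(2\kappa)$ give
\[
\kappa\|v\|_2^2\le C\kappa^{-1/2}Y^{3/4}+C\kappa^{-1}Y^{1/2}\le C\kappa^{-1/2}Y .
\]
But $Y\le1+2\kappa w_0+2\kappa\|v\|_2^2$. For large $\kappa$ this forces $Y\le C$, and then $|\sqrt w-\sqrt{w_0}|\le\|v\|_2\le C\kappa^{-3/4}$. This proves the claims about $w$. Finally, $\la S\ra\ge\|z\|_1-\|v\|_2$ and $\|z\|_1\ge\|z\|_2^3/\|z\|_4^2\ge c\kappa^{-1/2}$.\eop

Our main result shows that the dependence on the coupling strength is reversed on the other side of $\pi/2$.

\begin{theorem}\label{T3}
Consider type II coupling. Suppose that at least $\nu N$ eigenvalues satisfy
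\begin{equation}
\lambda_j\ge\nu\lambda_N,\qquad\epsilon\lambda_j\tau\ge\pi/2+\eta .\label{unstable}
\end{equation}
Put $\Gamma=e+\kappa+\kappa/D$. If $\kappa^2\ge C\ln^3\Gamma$, then
\begin{equation}
\frac{c\kappa}{\ln^3\Gamma}\le-\mathcal C\le w\le C\kappa,\qquad
\Theta\ge\frac{c\kappa}{\ln^3\Gamma},\qquad
\sqrt{N-1}\,\sigma\ge\frac{c\sqrt\kappa}{\ln^3\Gamma}.
\end{equation}
\end{theorem}

On a given network, the hypothesis (\ref{unstable}) holds with $\nu=1/N$ as soon as $\kappa\tau\ge\pi/2+\eta$.

The proof shows that the network is unlikely to keep a small amplitude for a time of order $\tau\ln\Gamma$. A trajectory of small amplitude will be given one of relatively few labels, and its label almost determines the component of the noise that drives the unstable modes. That component is Gaussian, so it rarely lies close to one of a few prescribed values. We first construct the relevant directions. From here on, $\|\cdot\|$ without a subscript is the ordinary $L^2$ norm in time.

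\begin{lemma}\label{L2}
There are $\rho_0\in(0,1/4]$ and $C_1\ge1$, depending only on $\eta$, with the following property. If $\mu,r>0$ and $b=\mu r\ge\pi/2+\eta$, then there is a real subspace of $L^2(0,\infty)$, of finite dimension at least $b/100$, whose elements satisfy
\begin{equation}
\dot z(t)=\mu z(t+r),\qquad\|e^{\rho_0t/r}z\|\le C_1\|z\| .\label{adjoint}
\end{equation}
\end{lemma}

\pf Rescale time so that $r=1$ and $\mu=b$. The function $e^{-st}$ solves the equation when $se^s=-b$. For $\omega\in(2\pi k+\pi/2,\,2\pi k+\pi)$, $k\ge0$, the number $s=-\omega\cot\omega+i\omega$ has positive real part, and
\[
-se^s=\frac{\omega}{\sin\omega}\,e^{-\omega\cot\omega}.
\]
The right side increases from $2\pi k+\pi/2$ to infinity. Thus for $b>2\pi k+\pi/2$ there is such a root $s_k$, continuous in $b$. If $b\le100$, we take the span of $\mathrm{Re}\,e^{-s_0t}$. Compactness of $[\pi/2+\eta,100]$ then provides $\rho_0$ and $C_1$.

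If $b>100$, let $n=\lfloor b/100\rfloor$ and take the span of the real and imaginary parts of $e^{-s_kt}$, $0\le k<n$. Its dimension is $2n\ge b/100$. Since $|s_k|e^{\mathrm{Re}\,s_k}=b$ and $|s_k|\ge k+1$,
\[
\sum_{k<n}\mathrm{Re}\,s_k\le\ln(b^n/n!)\le n\ln(eb/n).
\]
We need a Markov inequality for exponential sums, of the kind given in Ref.~\cite{BEZ}, and include the argument. On the complexified space let $J=-d/dt$. The operator $J+J^*$ has quadratic form $|z(0)|^2$. It therefore has rank one, and its Hilbert-Schmidt norm equals its trace, $4\sum_{k<n}\mathrm{Re}\,s_k$. In an orthonormal basis that makes $J$ triangular, write $J=J_0+J_1$, where $J_0$ is diagonal and imaginary and $J_1$ has real diagonal. Then $\|J_0\|\le2\pi n$, and each entry of $J_1$ is at most the corresponding entry of $J+J^*$ in modulus. Hence
\[
\|J\|\le2\pi n+4n\ln(eb/n)\le\frac{b}{100}\,[2\pi+4\ln(100e)]<\frac b2 .
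\]
The shifted function $z(\cdot+1)=\dot z/b$ lies in the same space and has norm at most $\|z\|/2$. Iteration gives $\int_k^\infty z^2\le4^{-k}\|z\|^2$, which implies (\ref{adjoint}) for $\rho_0\le1/4$.\eop

\noindent\emph{Proof of Theorem \ref{T3}.}
\emph{Step 1: Rescaling.} Fix $t_0\ge0$ and put
\[
u(t)=\kappa^{-1/2}x(t_0+t/\kappa),\qquad r=\kappa\tau,\qquad M=L/\lambda_N .
\]
The matrix $M$ has eigenvalues $\mu_j=\lambda_j/\lambda_N\in[0,1]$. With a standard Wiener process $B$ independent of the past,
\begin{equation}
du=[-u^3+\kappa^{-3/2}R-Mu(t-r)]\,dt+(D/\kappa)\,dB .\label{scaled}
\end{equation}
Apply Lemma \ref{L2} along each member of an orthonormal eigenbasis whose eigenvalue satisfies (\ref{unstable}). The orthogonal sum is a space $Z\subset L^2((0,\infty);\mathbb R^N)$ of dimension $d\ge\max(1,\nu^2Nr/100)$. With $\rho=\rho_0/r$, its elements satisfy $\dot z=Mz(t+r)$ and $\|e^{\rho t}z\|\le C_1\|z\|$. Set
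\[
T=\lceil4\rho^{-1}\ln\Gamma\rceil+1,\qquad\theta=\frac{c_0}{\ln\Gamma},\qquad\theta_1=14(1+2C_1)\theta .
\]
Since $r\ge\pi/2$,
\begin{equation}
T\ge r,\qquad e^{-\rho(T-1)}\le\Gamma^{-4},\qquad NT\le Cd\ln\Gamma .\label{sizes}
\end{equation}
The small constant $c_0$ is fixed in Step 4; in particular $\theta_1\le1/3$. The constant in the hypothesis $\kappa^2\ge C\ln^3\Gamma$ is chosen afterwards. We may thus assume that $\kappa$, $\Gamma$, $\theta\kappa$ and $\theta^3\kappa^2$ are as large as needed.

We call a trajectory \emph{quiet} if
\begin{equation}
\int_0^T\sum_iu_i^4\,dt\le\theta^3NT,\qquad\int_0^T\sum_iu_i^{10}\,dt\le\kappa NT .\label{quiet}
\end{equation}
A quiet trajectory has $\int_0^T|u|^2dt\le NT$. We shall show that, whatever the past,
\begin{equation}
\mathrm{Prob}(u\text{ is quiet})\le\Gamma^{-d/2}.\label{rare}
\end{equation}
For an orthonormal basis $z_1,\dots,z_d$ of $Z$, define
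\[
\zeta=\sum_kz_k\int_0^\infty z_k\cdot dB,\qquad B^\perp(t)=B(t)-\int_0^t\zeta\,dt'.
\]
Then $\zeta$ is a standard Gaussian vector in $Z$, independent of $B^\perp$ and of the past. We condition on the latter two, so that $u$ is a continuous function of $\zeta$.

\emph{Step 2: Labels.} Let $\Delta_j(\omega)=\rho+i\omega+\mu_je^{-(\rho+i\omega)r}$. Call $(j,\omega)$ resonant if
\[
|\Delta_j(\omega)|<\theta_1(1+|\omega|).
\]
Since $|\Delta_j|\ge|\omega|-1$, resonance implies $|\omega|<2$ and $|\Delta_j|<3\theta_1$. In particular, $|\rho+i\omega|$ is within $3\theta_1$ of $\mu_je^{-\rho r}$. For $|\omega|\ge\rho$, the slope of $|\rho+i\omega|$ is at least $1/\sqrt2$ in modulus, so this range contains resonant frequencies of measure at most $12\sqrt2\,\theta_1$. For $|\omega|<\rho$ we have $\cos\omega r>0$ and $\mathrm{Re}\,\Delta_j\ge\rho$. This range contributes only if $\rho<3\theta_1$, and then at most $6\theta_1$. The total measure for each $j$ is at most $23\theta_1$.

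For $\vartheta\in[0,\pi)$ let $\omega_n=(\pi n+\vartheta)/T$, $n\in\mathbb Z$. The functions $(2T)^{-1/2}e^{i\omega_nt}$, multiplied by the eigenvectors of $M$, form an orthonormal basis of $L^2((0,2T);\mathbb C^N)$. Averaged over $\vartheta$, the number of resonant pairs $(j,\omega_n)$ is at most $23\theta_1NT/\pi$. Fix $\vartheta$ for which it is at most $8\theta_1NT$. For a function $v$ on $[0,2T]$, let $\Pi_1v$ be the list of its resonant coefficients.

Next, for a quiet trajectory define
\[
n_{ik}=\Big\lfloor\theta^{-2}\int_k^{k+1}u_i^4\,dt\Big\rfloor,\qquad1\le i\le N,\quad0\le k<T .
\]
By (\ref{quiet}), $\sum n_{ik}\le\theta NT$. Whenever $n_{ik}\ge1$, divide $[k,k+1]$ into $n_{ik}$ equal cells. Let $\Pi_2v$ list, for all these cells, the mean of $v_i$ over the cell multiplied by $\sqrt{n_{ik}}$. For a given array $(n_{ik})$, the linear map $\Pi=(\Pi_1,\Pi_2)$ takes values in a real Euclidean space of dimension $d_1\le(16\theta_1+\theta)NT$.

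Let $\chi$ equal one for $t\le T-1$, vanish for $t\ge T$, and be linear in between. By Bessel's inequality, the Cauchy-Schwarz inequality on cells, and H\"older's inequality on unit intervals,
\begin{align*}
|\Pi(\chi e^{-\rho t}u)|^2&\le NT+\sum_{i,k}n_{ik}^2\int_k^{k+1}u_i^2\,dt\\
&\le NT+\theta^{-4}\int_0^T\sum_iu_i^{10}\,dt\le\Gamma^2NT .
\end{align*}
The ball of radius $\Gamma\sqrt{NT}$ in $\mathbb R^{d_1}$ can be partitioned into at most $(1+4\Gamma^5)^{d_1}\le\Gamma^{6d_1}$ pieces of diameter at most $\Gamma^{-4}\sqrt{NT}$. Fix one such partition for each array. The \emph{label} of $u$ consists of its array and the piece containing $\Pi(\chi e^{-\rho t}u)$.

\emph{Step 3: A label almost determines the noise.} Let $\zeta$ and $\tilde\zeta$ produce quiet trajectories $u$ and $\tilde u$ with the same label. Put
\[
z=\zeta-\tilde\zeta,\qquad\delta=u-\tilde u,\qquad v=\chi e^{-\rho t}\delta .
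\]
Then $\delta$ vanishes for $t\le0$ and is $C^1$ on $[0,\infty)$. So $v\in H^1(\mathbb R)$ is supported in $[0,T]$, and $|\Pi v|\le\Gamma^{-4}\sqrt{NT}$. Subtracting the two copies of (\ref{scaled}) gives, for $t>0$,
\begin{equation}
\frac{d}{dt}(\chi\delta)+M(\chi\delta)(t-r)=e^{\rho t}h+\frac D\kappa\chi z,\label{diff}
\end{equation}
where
\begin{align*}
h&=-(u^2+u\tilde u+\tilde u^2)v+\kappa^{-3/2}\chi e^{-\rho t}(R-\tilde R)+h_0,\\
h_0&=e^{-\rho t}\big\{\dot\chi\,\delta+[\chi(t-r)-\chi(t)]M\delta(t-r)\big\}.
\end{align*}
The function $h_0$ is supported in $[T-1,T+r]$ and involves $\delta$ only on $[0,T]$. Hence $\|h_0\|\le4\Gamma^{-4}\sqrt{NT}$. We now derive three estimates.

First, take the scalar product of (\ref{diff}) with $z$ and integrate over $(0,\infty)$. The left side gives zero, because $\dot z=Mz(t+r)$. Also $\int\chi|z|^2\ge(1-C_1^2\Gamma^{-8})\|z\|^2\ge\|z\|^2/2$. Consequently
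\begin{equation}
(D/\kappa)\|z\|\le2C_1\|h\| .\label{E1}
\end{equation}

Second, multiply (\ref{diff}) by $e^{-\rho t}$ and expand it in the basis of Step 2. Both sides are supported in $[0,2T]$, and the coefficients of the left side are those of $v$ multiplied by $\Delta_j(\omega_n)$. We divide by $\Delta_j$ at nonresonant pairs and use $1+|\omega_n|\le3$ at resonant ones. With $\|v\|_{H^1}^2=\|v\|^2+\|\dot v\|^2$ and (\ref{E1}), this gives
\begin{equation}
\|v\|_{H^1}\le\frac{(1+2C_1)\|h\|}{\theta_1}+3|\Pi v|=\frac{\|h\|}{14\theta}+3|\Pi v| .\label{E2}
\end{equation}

Third, we estimate $h$ on each unit interval, to which the integrals in this paragraph refer. If $n_{ik}=0$, then $\int u_i^4\le\theta^2$ and $\sup v_i^2\le2\int(v_i^2+\dot v_i^2)$. If $n_{ik}\ge1$, then
\[
\int u_i^4\le2n_{ik}\theta^2,\qquad\sup v_i^2\le2\bar v^2+\frac2{n_{ik}}\int\dot v_i^2,
\]
where $\bar v$ is the mean of $v_i$ on a cell in which the supremum is attained. Multiplying these bounds and summing over $i,k$ gives $\|u^2v\|\le2\theta(\|v\|_{H^1}+|\Pi v|)$. The same bound holds for $\tilde u$, which has the same array.

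To treat $R-\tilde R$, note that the recovery variables agree at $t=0$. In rescaled time,
\[
\kappa^{-1/2}|y(t)-\tilde y(t)|\le\ell\int_0^t\frac\psi\kappa\,e^{-\psi(t-t')/\kappa}|\delta(t')|\,dt'.
\]
The kernel has unit mass and $\chi e^{-\rho t}$ is nonincreasing. Thus the second term of $h$ has norm at most $(3+\ell)\|v\|/\kappa\le\theta\|v\|$. Since $0\le u_i^2+u_i\tilde u_i+\tilde u_i^2\le\frac32(u_i^2+\tilde u_i^2)$, we obtain
\begin{equation}
\|h\|\le7\theta\big(\|v\|_{H^1}+|\Pi v|\big)+\|h_0\| .\label{E3}
\end{equation}

Inserting (\ref{E2}) into (\ref{E3}) gives $\|h\|\le56\theta|\Pi v|+2\|h_0\|\le10\,\Gamma^{-4}\sqrt{NT}$. By (\ref{E1}), (\ref{sizes}) and $\kappa/D\le\Gamma$,
\begin{equation}
\|\zeta-\tilde\zeta\|\le C\Gamma^{-3}\sqrt{d\ln\Gamma}\le\Gamma^{-2}\sqrt d .\label{close}
\end{equation}

\emph{Step 4: Counting.} The number of nonnegative integer arrays with $\sum n_{ik}\le\theta NT$ is at most
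\[
\sum_{(n_{ik})}\Gamma^{\theta NT-\sum n_{ik}}=\Gamma^{\theta NT}(1-1/\Gamma)^{-NT}\le\Gamma^{2\theta NT},
\]
since $2/\Gamma\le c_0=\theta\ln\Gamma$. By (\ref{sizes}), the number of labels is at most $\Gamma^{(96\theta_1+8\theta)NT}\le\Gamma^{Cc_0d}$, where $C$ does not depend on $c_0$. We fix $c_0$ so that $Cc_0\le1/2$.

By (\ref{close}), the values of $\zeta$ with a given label lie in a ball of radius $\Gamma^{-2}\sqrt d$. The Gaussian density is at most $(2\pi)^{-d/2}$, and the unit ball has volume at most $(2\pi e/d)^{d/2}$. Each label therefore has probability at most $(\sqrt e\,\Gamma^{-2})^d\le\Gamma^{-d}$. Summing over labels proves (\ref{rare}).

\emph{Step 5: Long-time averages.} For every $t_0$, one of the conditions (\ref{quiet}) fails with probability at least $1/2$. Markov's inequality, averaged over $t_0$, gives
\[
\frac12\le\frac{m_4}{\theta^3\kappa^2}+\frac{m_{10}}{\kappa^6}.
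\]
The last term is at most $1/4$ by Lemma \ref{L1}, so $m_4\ge\theta^3\kappa^2/4$. This is large enough to absorb the constant in (\ref{chain}), and hence
\[
\frac{m_4}{4\kappa}\le-\mathcal C\le w\le m_4^{1/2}.
\]
These inequalities prove the lower bound on $-\mathcal C$, and also give $w\le m_4^{1/2}\le4\kappa$. Next,
\[
\Theta\ge\frac{\la(x-x_\tau)\cdot L(x-x_\tau)\ra}{N\lambda_N}\ge-2\,\mathcal C .
\]
Finally, $\la S^4\ra\le m_4\le4\kappa w$ and $w\le\la S\ra^{2/3}\la S^4\ra^{1/3}$ imply $\la S\ra\ge w/(2\sqrt\kappa)$.\eop

The three theorems can now be compared. Fix a connected non-bipartite network, $D>0$ and $\eta>0$, and let $\epsilon\to\infty$. Uniformly in the indicated ranges of $\tau$,
\begin{equation}
\frac{\ln\sigma}{\ln\epsilon}\longrightarrow
\begin{cases}
-1/2,&\text{type I, all }\tau>0,\\
-1/2,&\text{type II, }\epsilon\lambda_N\tau\le\pi/2-\eta,\\
+1/2,&\text{type II, }\epsilon\lambda_N\tau\ge\pi/2+\eta .
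\end{cases}\label{summary}
\end{equation}
The last two lines also hold on bipartite networks. At any fixed positive delay, strengthening the coupling thus drives $\sigma$ to zero for type I and to infinity for type II.

We next consider the noise intensity. The constants in Theorem \ref{T3} are uniform for $0<D\le D_0$, so the exponent $+1/2$ persists when $D$ is as small as any negative power of $\kappa$. Some noise is necessary, since for $D=0$ a synchronous initial history stays synchronous.

Finally, we consider rewiring. Let $K$ be the mean degree, which Watts-Strogatz rewiring preserves, and suppose that $k_{\max}\le aK$. The eigenvalues sum to $NK$ and are at most $2aK$, so at least $N/(4a)$ of them are $K/2$ or larger. If $\epsilon K\tau\ge\pi+2\eta$, Theorem \ref{T3} applies with $\nu=1/(4a)$. For fixed $D$ and large $\epsilon K$ we obtain
\begin{equation}
\frac{c\,\epsilon K}{\ln^3(\epsilon K)}\le w\le C\epsilon K .
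\end{equation}
The constants are the same for all connected networks with $k_{\max}\le aK$, whatever their size or rewiring probability. In particular, this regime is also reached at fixed $\epsilon$ when each neuron has many neighbors.

\section{Discussion and Conclusion\label{Section4}}

The balance (\ref{energy}) shows where the two couplings differ. Type I coupling can only dissipate on average, and it does so through the mismatch between a neuron and its neighbors one delay earlier. Strong coupling removes this mismatch, which enforces both synchrony and repetition after a time $\tau$. Type II coupling can supply energy, but only through potential differences that tend to reverse sign after a time $\tau$. Theorem \ref{T3} shows that above the threshold the network cannot avoid this behavior. Repetition after $\tau$ and reversal after $\tau$ suggest the periods $\tau$ and $2\tau$. This agrees with the factor of two between the optimal delays reported in Ref.~\cite{WJH}, but it is an interpretation and not a derivation of those optima.

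The results have definite limits. Theorems \ref{T2} and \ref{T3} require large $\kappa$, and we have not optimized the constants. They do not cover the simulated values $\epsilon=0.1$ and $K=8$, for which $\kappa$ is of order one. We measure temporal order at lag $\tau$, and prove nothing about inter-spike statistics or chimeras. The critical window $\kappa\tau\to\pi/2$ is not treated, and we do not know whether the logarithm in Theorem \ref{T3} can be removed.

To conclude, we have proved that the two delayed couplings have opposite effects on strongly coupled noisy neurons, for all initial conditions and without linearization. Type I coupling orders a non-bipartite network at every delay. Type II coupling synchronizes the network below $\epsilon\lambda_N\tau=\pi/2$, and above this value it produces anticorrelated fluctuations whose variance grows almost linearly with the coupling strength.

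\end{document}
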